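\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notn}[thm]{Notation}
\newtheorem{rmk}[thm]{Remark}

\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\RR{\mathbb{R}}
\def\ZZ{\mathbb{Z}}
\def\cB{\mathcal{B}}
\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cO{\mathcal{O}}
\def\cS{\mathcal{S}}
\def\cT{\mathcal{T}}
\def\al{\alpha}
\def\be{\beta}
\def\de{\delta}
\def\si{\sigma}
\def\one{\mathbf{1}}
\def\ra{\rightarrow}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\rk}{rk}

\title[Exceptional collections of maximal length]{Exceptional collections of maximal length on toric varieties with splitting fan}
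\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a strong exceptional collection of line bundles on a smooth projective toric variety with splitting fan is full as soon as its length equals the rank of the Grothendieck group. There is no restriction on the dimension or the Picard rank. In particular, the result applies to all products of projective spaces and to all Bott towers. To prove it, we sort the line bundles on a split $\PP^d$-bundle by their fiber degree modulo $d+1$. This produces $d+1$ exceptional collections on the base, and we lift fullness from the base using Koszul complexes. On products of projective spaces we also treat a class of collections that need not be strong.
\end{abstract}

\maketitle

\section{Introduction}

A conjecture of Kuznetsov \cite[Conjecture 1.10]{Kuz} predicted that if a smooth projective variety $X$ has a full exceptional collection, then every exceptional collection of \emph{maximal length}, i.e., of length $\rk K_0(X)$, is full. Krah \cite{Krah} disproved it with a collection of line bundles on the blow-up of $\PP^2$ at ten general points. That surface is not toric and that collection is not strong. For strong collections the problem is a form of a question of Rickard on tilting complexes \cite{Ric}. Its toric version was taken up by Borisov and Wang \cite{BW}: is a strong exceptional collection of line bundles of maximal length on a toric variety always full?

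\smallskip

Borisov and Wang proved this for Fano toric Deligne--Mumford stacks of Picard rank at most two. Altmann and Witt \cite{AW} proved that on a smooth projective toric variety of Picard rank two every exceptional collection of line bundles of maximal length is full, whether or not it is strong. The same statement for $(\PP^1)^3$ is due to Altmann and Altmann \cite{AA}, with the help of a computer. On del Pezzo surfaces it follows from the theorem of Kuleshov and Orlov \cite{KO} that every exceptional collection extends to a full one. See also \cite{LYY} for three blow-ups of $\PP^3$, and \cite{AHW,Yang} for some non-toric projective bundles of Picard rank two. In each of these results either the Picard rank is at most two or the dimension is at most three. Here we consider a class of varieties in which both are arbitrary.

\begin{defn}\label{tower}
A \emph{split $\PP^d$-bundle} ($d\geq1$) is the projectivization of a direct sum of $d+1$ line bundles. A \emph{split tower} over a smooth projective variety $Y$ is a sequence
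$$X=X_n\ra X_{n-1}\ra\ldots\ra X_0=Y$$
in which $X_i\ra X_{i-1}$ is a split $\PP^{d_i}$-bundle for every $i$.
\end{defn}

A complete regular fan is a \emph{splitting fan} if its primitive collections are pairwise disjoint. By a theorem of Batyrev \cite[Section 4]{Bat}, the toric varieties with splitting fan are exactly the split towers over a point. They have full strong exceptional collections of line bundles by \cite{CM}. We show that fullness on these varieties can be checked by counting:

\begin{thm}\label{main}
Let $X$ be a smooth projective toric variety with splitting fan. Every strong exceptional collection of line bundles on $X$ of length $\rk K_0(X)$ is full. Equivalently, if $L_1,\ldots,L_m$ are pairwise non-isomorphic line bundles with
$$m=\rk K_0(X),\qquad \Ext^p(L_\al,L_\be)=0\quad\text{for all } p>0 \text{ and all } \al,\be,$$
then $\bigoplus L_\al$ is a tilting bundle.
\end{thm}

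The two formulations agree because such line bundles become an exceptional collection when ordered by increasing degree with respect to an ample class. Theorem \ref{main} follows by induction from a statement about a single split projective bundle over an arbitrary base, which we now describe.

\begin{notn}\label{setup}
Let $Y$ be a smooth projective variety with $N=\rk K_0(Y)<\infty$. Let $M_0,\ldots,M_d$ be line bundles on $Y$, with $d\geq1$, and let
$$\pi: X=\Proj\Sym(M_0\oplus\ldots\oplus M_d)\ra Y,\qquad h=d+1,\qquad D=M_0\otimes\ldots\otimes M_d.$$
For $A\in D^b(Y)$ and $k\in\ZZ$ we write $A(k)=\pi^*A\otimes\cO_\pi(k)$. Every line bundle on $X$ is of this form for a unique line bundle $A$ and a unique $k$, its \emph{fiber degree}. Let
$$\cC=(L_1,\ldots,L_{hN}),\qquad L_\al=A_\al(k_\al),$$
be an exceptional collection of line bundles on $X$ of the maximal length $hN$.
\end{notn}

\begin{defn}\label{residue}
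For $l\in\ZZ$, the \emph{residue collection} $\cB_l$ consists of the following line bundles on $Y$, ordered by increasing $\al$:
$$B_{\al,l}=A_\al\otimes D^{(k_\al-l)/h},\qquad\text{for all }\al\text{ with }k_\al\equiv l \pmod h.$$
As $\cB_{l-h}=\cB_l\otimes D$, there are $h$ of these collections up to twist.
\end{defn}

\begin{thm}\label{lifting}
In Notation \ref{setup}, assume that
\begin{equation}\label{no drop}
\RHom(L_\al,L_\be)=0\quad\text{whenever}\quad k_\be\leq k_\al-h.
\end{equation}
This holds if $\Ext^p(L_\al,L_\be)=0$ for all $p\geq d$ and all $\al,\be$, in particular if $\cC$ is strong. Then:
\begin{itemize}
\item[(1)] Each $\cB_l$ is an exceptional collection of length $N$ on $Y$. Moreover, for all $p$, the space $\Ext^p(B_{\al,l},B_{\be,l})$ is a direct summand of $\Ext^p(L_\al,L_\be)$.
\item[(2)] If all the collections $\cB_l$ are full, then $\cC$ is full.
\end{itemize}
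\end{thm}

Since the base is arbitrary and (\ref{no drop}) is weaker than strongness, we obtain more than Theorem \ref{main}. Let us call $Y$ \emph{good} if $K_0(Y)$ has finite rank and every exceptional collection of line bundles of maximal length on $Y$ is full. A point is good. By the results quoted above, so are del Pezzo surfaces, smooth projective toric varieties of Picard rank two, and $(\PP^1)^3$.

\begin{cor}\label{over good}
Let $X$ be a split tower over a good variety, with fiber dimensions $d_1,\ldots,d_n\geq q\geq1$. An exceptional collection of line bundles of maximal length on $X$ is full if $\Ext^p$ vanishes between its members for all $p\geq q$.
\end{cor}

For products we have a second criterion, which involves only the degrees of the line bundles and allows higher $\Ext$ groups in any degree.

\begin{defn}\label{separated}
A finite set of integers is \emph{$h$-separated} if it is contained in a union of intervals $I_1,\ldots,I_s$, each consisting of $h$ consecutive integers, such that $|k-l|\geq h$ whenever $k\in I_i$, $l\in I_j$ and $i\neq j$.
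\end{defn}

\begin{thm}\label{product}
Let $X=Y\times\PP^{d_1}\times\ldots\times\PP^{d_n}$, with $Y$ good. An exceptional collection of line bundles of maximal length on $X$ is full if, for every $i$, the degrees of its members along $\PP^{d_i}$ form a $(d_i+1)$-separated set.
\end{thm}

Koszul complexes are the usual tool for generating line bundles on toric varieties \cite{BH,BW,AW}, and counting the members of a collection by their residues modulo a sublattice of the Picard group appears in \cite{AA,AW}. Those arguments analyze the position of the collection in a lattice of rank two or three. We do not try to describe this position. We show instead that the residue collections are tied to each other by inclusions of subcategories of $D^b(Y)$ (Lemma \ref{monomials}). These inclusions supply all the terms of the Koszul complexes that we need.

\smallskip

Our results settle only part of the general problem. We say nothing about toric varieties that are not split towers over a good base. Even on $(\PP^1)^n$, $n\geq4$, we do not decide whether \emph{every} exceptional collection of line bundles of maximal length is full, nor whether these varieties carry phantom categories.

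\smallskip

\noindent{\bf Organization of paper.}
Section \ref{prelim} contains the standard facts that we use. In Section \ref{lifting section} we prove Theorem \ref{lifting} and deduce Corollary \ref{over good} and Theorem \ref{main}. Theorem \ref{product} is proved in Section \ref{product section}. In Section \ref{examples} we apply Theorem \ref{main} to construct tilting bundles on products of projective spaces from quadratic forms. All varieties are connected and defined over $\CC$.

\section{Preliminaries on split projective bundles}\label{prelim}

A sequence $(E_1,\ldots,E_m)$ in $D^b(X)$ is an exceptional collection if $\RHom(E_\al,E_\al)=\CC$ for all $\al$ and $\RHom(E_\al,E_\be)=0$ for $\be<\al$. It is strong if in addition $\Ext^p(E_\al,E_\be)=0$ for all $p\neq0$ and all $\al,\be$. We denote by $\langle\cB\rangle$ the smallest strictly full triangulated subcategory containing a set of objects $\cB$. The collection is full if it generates $D^b(X)$ in this sense. The Gram matrix of the Euler form on an exceptional collection is unitriangular, so the classes $[E_\al]$ are linearly independent and
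\begin{equation}\label{length}
m\leq\rk K_0(X).
\end{equation}

\begin{lemma}\label{orthogonal}
Let $\cB$ be a full exceptional collection on $Y$. Let $\cB=\cB^-\sqcup\cB^+$ be a partition such that $\RHom(B^+,B^-)=0$ for all $B^\pm\in\cB^\pm$. If $F\in D^b(Y)$ satisfies $\RHom(F,B^-)=0$ for all $B^-\in\cB^-$, then $F\in\langle\cB^+\rangle$.
\end{lemma}

\begin{proof}
Listing first $\cB^-$ and then $\cB^+$, each in its induced order, gives again a full exceptional collection. Hence there is an exact triangle $F^+\ra F\ra F^-$ with $F^\pm\in\langle\cB^\pm\rangle$ \cite{Bon}. Both $\RHom(F,F^-)$ and $\RHom(F^+,F^-)$ vanish. Therefore $\RHom(F^-,F^-)=0$, i.e., $F^-=0$.
\end{proof}

We now use Notation \ref{setup}. For $u=(u_0,\ldots,u_d)\in\ZZ_{\geq0}^{h}$ let
$$M^u=M_0^{u_0}\otimes\ldots\otimes M_d^{u_d},\qquad |u|=u_0+\ldots+u_d.$$
We identify a subset $I\subseteq\{0,\ldots,d\}$ with its indicator vector and write $\one=(1,\ldots,1)$, so that $D=M^{\one}$.

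\begin{lemma}\label{homs}
For $A,B\in D^b(Y)$ and $k,l\in\ZZ$ we have
$$\RHom_X\big(A(k),B(l)\big)=
\begin{cases}
\displaystyle\bigoplus_{|u|=l-k}\RHom_Y(A,B\otimes M^u) & \text{if } l\geq k,\\[3ex]
0 & \text{if } k-h<l<k,\\[1ex]
\displaystyle\bigoplus_{|u|=k-l-h}\RHom_Y(A\otimes D\otimes M^u,B)[-d] & \text{if } l\leq k-h.
\end{cases}$$
\end{lemma}

\begin{proof}
By adjunction and the projection formula, the left hand side is $\RHom_Y(A,B\otimes R\pi_*\cO_\pi(l-k))$. Let $E=\bigoplus M_i$. By \cite[Exercise III.8.4]{Har}, the complex $R\pi_*\cO_\pi(m)$ is $\Sym^mE$ for $m\geq0$, is zero for $-h<m<0$, and is $(\det E\otimes\Sym^{-m-h}E)^\vee[-d]$ for $m\leq-h$. Finally, $\det E=D$ and $\Sym^mE=\bigoplus_{|u|=m}M^u$.
\end{proof}

The Koszul complex of the surjection $\bigoplus M_i(-1)\ra\cO_X$ is an exact sequence
\begin{equation}\label{koszul}
0\ra D(-h)\ra\bigoplus_{|I|=d}M^I(-d)\ra\ldots\ra\bigoplus_{|I|=1}M^I(-1)\ra\cO_X\ra0.
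\end{equation}
By the theorem of Beilinson and Orlov \cite{Bei,Orl}, the functors $A\mapsto A(l)$ are fully faithful, and for every $l\in\ZZ$ there is a semi-orthogonal decomposition
\begin{equation}\label{orlov}
D^b(X)=\big\langle D^b(Y)(l-d),\ldots,D^b(Y)(l-1),D^b(Y)(l)\big\rangle.
\end{equation}
In particular, $\rk K_0(X)=hN$.

\begin{notn}\label{S}
Let $\cT=\langle\cC\rangle\subseteq D^b(X)$. For $l\in\ZZ$ let
$$\cS_l=\{A\in D^b(Y)\ |\ A(l)\in\cT\}.$$
This is a triangulated subcategory of $D^b(Y)$, and it contains $A_\al$ if $k_\al=l$. By (\ref{orlov}), the collection $\cC$ is full if $\cS_l=D^b(Y)$ for $h$ consecutive values of $l$.
\end{notn}

\section{Proof of Theorem \ref{lifting}}\label{lifting section}

We first justify the sentence following (\ref{no drop}). Since $A_\al$ and $A_\be$ are line bundles, Lemma \ref{homs} shows that for $k_\be\leq k_\al-h$ the complex $\RHom(L_\al,L_\be)$ has cohomology only in degrees $\geq d$. So (\ref{no drop}) holds if $\Ext^p$ vanishes for $p\geq d$.

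\subsection{Exceptionality}

\begin{proof}[Proof of Theorem \ref{lifting}(1)]
Let $k_\al\equiv k_\be\equiv l\pmod h$ and write $k_\be-k_\al=jh$. By Definition \ref{residue},
$$\RHom_Y(B_{\al,l},B_{\be,l})=\RHom_Y(A_\al,A_\be\otimes D^j).$$

\underline{Case $j\geq0$.} This is the summand of $\RHom_X(L_\al,L_\be)$ with $u=j\one$ in Lemma \ref{homs}.

\smallskip

\underline{Case $j<0$.} This is $\RHom_Y(A_\al\otimes D\otimes M^u,A_\be)$ for $u=(-j-1)\one$. As $|u|=k_\al-k_\be-h$, it is a summand of $\RHom_X(L_\al,L_\be)[d]$, which vanishes by (\ref{no drop}). Thus
\begin{equation}\label{sorted}
\RHom_Y(B_{\al,l},B_{\be,l})=0\quad\text{if}\quad k_\be<k_\al.
\end{equation}

In both cases $\Ext^p(B_{\al,l},B_{\be,l})$ is a summand of $\Ext^p(L_\al,L_\be)$, and for $\al=\be$ the two spaces are equal. It follows that $\cB_l$ is an exceptional collection. By (\ref{length}), each of $\cB_0,\ldots,\cB_{d}$ has length at most $N$. Their lengths add up to $hN$, so all of them are equal to $N$.
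\end{proof}

\subsection{Fullness}

From now on we assume that all the $\cB_l$ are full. We split $\cB_l$ into two parts:
$$\cB_l^+=\{B_{\al,l}\in\cB_l\ |\ k_\al\geq l\},\qquad \cB_l^-=\{B_{\al,l}\in\cB_l\ |\ k_\al\leq l-h\},$$
and we let $\cD_l=\langle\cB_l^+\rangle\subseteq D^b(Y)$. The following statement is more precise than fullness.

\begin{thm}\label{levels}
We have $\cD_l\subseteq\cS_l$ for all $l\in\ZZ$.
\end{thm}

\begin{proof}[Proof of Theorem \ref{lifting}(2)]
If $l\leq\min_\al k_\al$, then $\cB_l^+=\cB_l$, hence $\cD_l=D^b(Y)$. By Theorem \ref{levels}, $\cS_l=D^b(Y)$ for all these $l$. By (\ref{orlov}), $\cC$ is full.
\end{proof}

The proof of Theorem \ref{levels} rests on a comparison between different residue collections. Note that in the next lemma $k_\al$ need not be congruent to $l$.

\begin{lemma}\label{monomials}
Let $l\in\ZZ$, let $\al$ be any index with $k_\al\geq l$, and let $u\in\ZZ_{\geq0}^h$ satisfy $|u|=k_\al-l$. Then $A_\al\otimes M^u\in\cD_l$.
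\end{lemma}

\begin{proof}
By (\ref{sorted}), Lemma \ref{orthogonal} applies to the partition $\cB_l=\cB_l^-\sqcup\cB_l^+$. So it is enough to show that $\RHom_Y(A_\al\otimes M^u,B_{\be,l})=0$ for every $B_{\be,l}\in\cB_l^-$. Write $k_\be=l-jh$ with $j\geq1$, so that $B_{\be,l}=A_\be\otimes D^{-j}$. Then
$$\RHom_Y(A_\al\otimes M^u,B_{\be,l})=\RHom_Y(A_\al\otimes D\otimes M^{v},A_\be),\qquad v=u+(j-1)\one.$$
We have $v\in\ZZ^h_{\geq0}$ and
$$|v|=(k_\al-l)+(j-1)h=k_\al-k_\be-h.$$
In particular $k_\be\leq k_\al-h$. By Lemma \ref{homs}, our complex is a direct summand of $\RHom_X(L_\al,L_\be)[d]$, which is zero by (\ref{no drop}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{levels}]
We use descending induction on $l$. If $l>\max_\al k_\al$, then $\cD_l=0$. Assume that $\cD_{l'}\subseteq\cS_{l'}$ for all $l'>l$. As $\cS_l$ is triangulated, it suffices to show that it contains the generators
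$$B_{\al,l}=A_\al\otimes D^j,\qquad k_\al=l+jh,\quad j\geq0.$$

\underline{Case $j=0$.} Then $B_{\al,l}(l)=L_\al$ is a member of $\cC$.

\smallskip

\underline{Case $j\geq1$.} Tensor (\ref{koszul}) with $(A_\al\otimes D^{j-1})(l+h)$. We obtain an exact sequence whose first term is $B_{\al,l}(l)$. Its other terms are direct sums of the line bundles
$$(A_\al\otimes M^u)(l'),\qquad u=(j-1)\one+I,\qquad l'=l+h-|I|,\qquad 0\leq|I|\leq d.$$
Here $l'>l$ and $|u|=(j-1)h+|I|=k_\al-l'$. By Lemma \ref{monomials} and the induction hypothesis,
$$A_\al\otimes M^u\in\cD_{l'}\subseteq\cS_{l'}.$$
Hence all terms of the sequence other than the first one lie in $\cT$, and therefore so does $B_{\al,l}(l)$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{over good} and Theorem \ref{main}]
We use induction on the height $n$ of the tower. For $n=0$ the statement holds by the definition of a good variety. For $n\geq1$ we apply Theorem \ref{lifting} to $X_n\ra X_{n-1}$. Condition (\ref{no drop}) holds because $d_n\geq q$. By part (1), each $\cB_l$ is an exceptional collection of line bundles of maximal length on $X_{n-1}$, with no $\Ext^p$ for $p\geq q$. By induction it is full. By part (2), the original collection is full. Theorem \ref{main} is the case when the base is a point and $q=1$.
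\end{proof}

\begin{rmk}\label{degrees}
The proof also restricts the fiber degrees of $\cC$. Let $r_l=|\cB_l^+|$. By Lemma \ref{monomials}, $\cD_{l+1}\otimes M_0\subseteq\cD_l$. Passing to $K_0(Y)$ gives $p_l:=r_l-r_{l+1}\geq0$. The number of members of $\cC$ of fiber degree $l$ is $r_l-r_{l+h}=p_l+\ldots+p_{l+d}$. Therefore
$$\sum_\al t^{k_\al}=(1+t+\ldots+t^d)\,P(t)$$
for a Laurent polynomial $P$ with non-negative integer coefficients. For the collections obtained by putting a full exceptional collection in each block of (\ref{orlov}), $P$ is a monomial. It is not a monomial in general, see Remark \ref{hexagon}.
\end{rmk}

\section{Proof of Theorem \ref{product}}\label{product section}

Here (\ref{no drop}) may fail, so we replace the induction on the fiber degree by an induction on the position in the collection. We use Notation \ref{setup} and Notation \ref{S} with all $M_i$ trivial, so that $X=Y\times\PP^d$. By the K\"unneth formula,
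$$\RHom_X(L_\al,L_\be)=\RHom_Y(A_\al,A_\be)\otimes R\Gamma(\PP^d,\cO(k_\be-k_\al)).$$
The second factor vanishes only if $-d\leq k_\be-k_\al\leq-1$. As $\cC$ is exceptional, each $A_\al$ is an exceptional object and
\begin{equation}\label{kunneth}
\RHom_Y(A_\al,A_\be)=0\quad\text{if}\quad\be<\al\quad\text{and}\quad k_\be-k_\al\notin\{-d,\ldots,-1\}.
\end{equation}

Assume that $\{k_\al\}$ is $h$-separated and fix intervals $I_1,\ldots,I_s$ as in Definition \ref{separated}. For $\si=(l_1,\ldots,l_s)\in I_1\times\ldots\times I_s$, let $\cB_\si$ be the sequence of those $A_\al$ for which $k_\al\in\{l_1,\ldots,l_s\}$, ordered by increasing $\al$.

\begin{thm}\label{one factor}
Each $\cB_\si$ is an exceptional collection of length $N$ on $Y$. If all the $\cB_\si$ are full, then $\cC$ is full.
\end{thm}

\begin{proof}[Proof of Theorem \ref{product}]
We use induction on $n$, the case $n=0$ being the definition of a good variety. Apply Theorem \ref{one factor} to the last factor. A subset of a separated set is separated, so each $\cB_\si$ satisfies the hypothesis of Theorem \ref{product} on $Y\times\PP^{d_1}\times\ldots\times\PP^{d_{n-1}}$. By induction it is full. Hence the original collection is full.
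\end{proof}

\subsection{Exceptionality}

\begin{proof}[Proof of Theorem \ref{one factor} -- exceptionality]
If $A_\al$ and $A_\be$ are members of $\cB_\si$, then $k_\al=k_\be$ or $|k_\al-k_\be|\geq h$. So $\cB_\si$ is exceptional by (\ref{kunneth}), and it has length at most $N$ by (\ref{length}). For $t\in\ZZ/h$, let $\si+t$ be the tuple whose $j$-th entry is the element of $I_j$ congruent to $l_j+t$ modulo $h$. Every index $\al$ occurs in exactly one of the $h$ collections $\cB_{\si+t}$. As there are $hN$ indices, each of these collections has length $N$.
\end{proof}

\subsection{Fullness}

Assume that all the $\cB_\si$ are full. Let $m_j=\min I_j$, and call an index $\al$ \emph{initial} if $k_\al\in\{m_1,\ldots,m_s\}$. Let $\cS=\bigcap_{l\in\ZZ}\cS_l$. Since the $M_i$ are trivial, the twists of (\ref{koszul}) show that an object lying in $\cS_l$ for $h$ consecutive values of $l$ lies in $\cS$.

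\begin{claim}\label{initial}
If $\al$ is initial, then $A_\al\in\cS$.
\end{claim}

\begin{proof}
We use descending induction on $\al$. Let $k_\al=m_j$. It is enough to show that $A_\al\in\cS_l$ for every $l\in I_j$. Fix such an $l$ and take
$$\si=(m_1,\ldots,m_{j-1},l,m_{j+1},\ldots,m_s).$$
For any index $\be$, either $k_\be\in I_j$ and $k_\be\geq k_\al$, or $|k_\be-k_\al|\geq h$. By (\ref{kunneth}), $\RHom_Y(A_\al,A_\be)=0$ for all $\be<\al$. Apply Lemma \ref{orthogonal} to the partition of $\cB_\si$ into the members with $\be<\al$ and those with $\be\geq\al$. We obtain that $A_\al$ is generated by the members $A_\be$ of $\cB_\si$ with $\be\geq\al$.

Consider one of these members. If $k_\be=l$, then $A_\be\in\cS_l$ by definition. Otherwise $k_\be=m_i$ for some $i\neq j$. Then $\be$ is initial and $\be>\al$, so $A_\be\in\cS\subseteq\cS_l$ by induction. It follows that $A_\al\in\cS_l$.
\end{proof}

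\begin{proof}[Proof of Theorem \ref{one factor} -- fullness]
The $A_\al$ with $\al$ initial form the full collection $\cB_{(m_1,\ldots,m_s)}$. By Claim \ref{initial}, $\cS=D^b(Y)$. By (\ref{orlov}), $\cC$ is full.
\end{proof}

\begin{rmk}
The collections in Theorem \ref{product} need not be compatible with (\ref{orlov}) for any of the projections. For example, for any $k\leq-3$ the following multidegrees give an exceptional collection on $(\PP^1)^3$:
\begin{gather*}
(k,0,0),\quad (k+1,0,0),\quad (0,0,1),\quad (0,1,k),\\
(0,1,k+1),\quad (1,1,0),\quad (1,k,1),\quad (1,k+1,1).
\end{gather*}
Indeed, from any member to any later one some coordinate increases by exactly $1$. This collection is not strong, and along each factor its degrees form the $2$-separated set $\{k,k+1,0,1\}$. The pattern is that of the three-qubit product basis in \cite{Ben}.
\end{rmk}

\section{Tilting bundles from quadratic forms}\label{examples}

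Let $X=\PP^{d_1}\times\ldots\times\PP^{d_n}$ and $h_i=d_i+1$. Fix real numbers $c_i>0$ and $c_{ij}=c_{ji}\geq0$, and consider the positive definite quadratic form
$$Q(x)=\sum_ic_ix_i^2+\sum_{i<j}c_{ij}(x_i-x_j)^2.$$
Such forms are of Voronoi's first kind, see \cite{CS}. Fix $\de\in\RR^n$. For $a\in\ZZ^n$ let $\bar a=(a_1/h_1,\ldots,a_n/h_n)-\de$, and define
$$\Omega=\{a\in\ZZ^n\ |\ Q(\bar a)<Q(\bar a+m)\ \text{ for all }\ m\in\ZZ^n\setminus\{0\}\}.$$
We call $\de$ \emph{generic} if $Q$ has a unique minimum on every coset $\bar a+\ZZ^n$. This holds outside a countable union of hyperplanes.

\begin{cor}\label{voronoi}
If $\de$ is generic, then $\bigoplus_{a\in\Omega}\cO(a)$ is a tilting bundle on $X$.
\end{cor}

\begin{proof}
The set $\Omega$ contains exactly one element from each class in $\prod\ZZ/h_i$, so $|\Omega|=\prod h_i=\rk K_0(X)$. By Theorem \ref{main}, it remains to check that $\cO(b-a)$ has no higher cohomology for $a,b\in\Omega$. Suppose that it does. By the K\"unneth formula, there is a non-empty $J\subseteq\{1,\ldots,n\}$ with $b_i-a_i\leq-h_i$ for $i\in J$ and $b_i-a_i\geq0$ for $i\notin J$. Let $e$ be the indicator vector of $J$ and let $z=\bar a-\bar b-e$. Then $z_i\geq0$ for $i\in J$ and $z_i\leq0$ for $i\notin J$. We have
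$$Q(\bar a-e)+Q(\bar b+e)-Q(\bar a)-Q(\bar b)=-2\sum_{i\in J}c_iz_i-2\sum_{i\in J,\ j\notin J}c_{ij}(z_i-z_j)\leq0.$$
But the left hand side is positive by the definition of $\Omega$, a contradiction.
\end{proof}

\begin{rmk}\label{hexagon}
When all $c_{ij}=0$, Corollary \ref{voronoi} gives a product of Beilinson collections. On $\PP^2\times\PP^2$, taking $c_1=c_2=c_{12}=1$ and $\de=(\epsilon,\epsilon)$ with $0<\epsilon\ll1$ gives
$$\Omega=\{(0,0),\ \pm(1,0),\ \pm(0,1),\ \pm(1,1),\ (2,1),\ (1,2)\}.$$
For either projection, the polynomial of Remark \ref{degrees} is $P(t)=2t^{-1}+1$.
\end{rmk}

\end{document}
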